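# Gauge fixing for logarithmic connections by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the gauge fixing theorem of Gantz and Steer, including its assertions about morphisms and changes of coordinate. The normal frame is obtained by inverting one injective linear map between two $r$-dimensional vector spaces. A second count of leading terms gives a short proof of their Riemann–Hilbert theorems, with the same constants.

## 1. The theorem and its known proofs

Let $U$ be a simply connected domain with a coordinate $z$ centred at $0\in U$, and put $U^*=U\setminus\{0\}$. Let $E\to U$ be a holomorphic bundle of rank $r$ with a connection $\nabla$ logarithmic at $0$. Thus, in a local trivialisation,
$$D:=\nabla_{z\,d/dz}=z\frac{d}{dz}+A(z)$$
with $A$ holomorphic. The residue $\rho=A(0)$ is an endomorphism of the fibre $W$ of $E$ at $0$. It does not depend on the trivialisation or the coordinate.

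The *weight* of $\lambda\in\mathbb C$ is $\lfloor-\operatorname{Re}\lambda\rfloor$. Let $\phi_1\ge\dots\ge\phi_r$ be the weights of the eigenvalues of $\rho$, and put $\Phi=\operatorname{diag}(\phi_i)$. Write
$$W=\bigoplus_{m\in\mathbb Z}W_m,$$
where $W_m$ is the sum of the generalised eigenspaces of $\rho$ for the eigenvalues of weight $m$. Let $\pi_m:W\to W_m$ be the projections.

A matrix is *normalised* if its eigenvalues have real parts in $[0,1)$. A holomorphic frame $v=(v_1,\dots,v_r)$ of $E$ is *normal* with respect to $z$ if
$$Dv=v\,z^{\Phi}(-K-\Phi)z^{-\Phi},\tag{1}$$
where $K$ is constant, normalised and block upper triangular. The last condition means that $K_{ij}=0$ whenever $\phi_i<\phi_j$.

Given a normal frame, let $E^{\ge m}$ be the subbundle spanned by the $v_i$ with $\phi_i\ge m$. For a vector $e$ in any fibre of $E$, put
$$\phi(e)=\sup\{m: e\in E^{\ge m}\}\in\mathbb Z\cup\{+\infty\}.$$
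A *morphism* is a holomorphic bundle map commuting with the connections. As in [GS], it is called injective or surjective if it is so on every fibre.

**Theorem A** (gauge fixing; [GS, Theorem 2.2.3]).

1. For every coordinate, $(E,\nabla)$ has a normal frame on $U$.
2. Let $\tau:(E',\nabla')\to(E,\nabla)$ be a morphism. Define $\phi'$ and $\phi$ by any normal frames, possibly with respect to different coordinates. Then $\phi(\tau e')\ge\phi'(e')$ for all $e'\in E'$.
3. If $\tau$ is injective, equality holds in (2). If $\tau$ is surjective, every $e\in E$ has a preimage $e'$ with $\phi'(e')=\phi(e)$.

### Previous proofs

The existence statement goes back to Gantmacher [G] and Levelt [L]. I know of four approaches to it.

- **Power series** ([G], [GS], [IY, §16]). One solves an infinite recursion for the gauge transformation, separating resonant from non-resonant terms, and then proves convergence. In [GS], part (2) uses a second induction over Taylor coefficients.
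- **Growth filtrations** ([L], [AB, §2.2]). One defines a valuation on multivalued solutions, proves that its filtration is monodromy invariant, and chooses an adapted basis. One then shows that the single-valued factor of the fundamental matrix is holomorphic and, by a separate argument, that it is invertible.
- **Lattices** ([S, Ch. III], [H, Ch. 7], [CC]). One constructs the Deligne lattice or the $V$-filtration and classifies the other logarithmic lattices by invariant flags.
- **Group actions** ([B]). Bischoff integrates the connection to a groupoid representation, proves a Jordan–Chevalley decomposition, and linearises a $\mathbb C^*$-action. This method also treats reductive structure groups, which we do not consider.

### What is new

The contribution is the proof; the theorems are known.

We start from the classical fact that a fundamental matrix is a meromorphic matrix times $z^K$, as the second and third approaches do. We include its short proof. The rest of the existence argument is the indicial equation and the observation that the explicit map $\sigma$ in (4) is injective. Inverting $\sigma$ gives at once the frame, its holomorphy, its invertibility at $0$, and the agreement of its exponents with the weights of the residue.

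This requires no recursion, convergence proof, filtration on solutions, classification of lattices or linearisation theorem. Resonance needs no separate treatment, and the frame exists on all of $U$. I have not found this argument in the literature. Parts (2) and (3) each follow from a single leading coefficient.

Section 3 proves the principal global results of [GS]. The simplification there is Lemma B.

## 2. Proof of Theorem A

### Part (1)

**Step 1: an $r$-dimensional space of meromorphic sections.** Let $Y$ be a basis of multivalued flat sections on $U^*$. Write its monodromy matrix as $e^{2\pi iK}$ with $K$ normalised, which is possible by the Jordan form. Then $P=Yz^{-K}$ is a single-valued frame on $U^*$, and
$$DP=-PK.$$

Fix a trivialisation near $0$, in which $\|A\|\le C$. Since $z\,dY/dz=-AY$, Gronwall's inequality along rays gives $\|Y\|=O(|z|^{-C})$ for $0\le\arg z\le2\pi$. The matrix $z^{-K}$ also grows at most like a power of $1/|z|$ there. Hence $P$ is meromorphic at $0$.

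Let $L$ be the $\mathbb C$-span of the $r$ members of $P$. It is $D$-invariant, and every eigenvalue of $D|_L$ has weight $0$.

**Step 2: the indicial equation.** Let $0\ne s\in L$ have leading Laurent term $z^aw$, with $0\neq w\in W$. If $q$ is the characteristic polynomial of $D|_L$, then
$$0=q(D)s=z^a\,q(\rho+a)w+O(z^{a+1}).\tag{2}$$
So $w$ lies in the sum of the generalised eigenspaces of $\rho$ for those $\lambda$ such that $\lambda+a$ has weight $0$. That is,
$$w\in W_a.\tag{3}$$

**Step 3: the dimension count.** Define a linear map
$$\sigma:L\to W,\qquad \sum_m s_mz^m\longmapsto\sum_m\pi_m(s_m).\tag{4}$$
The last sum is finite. If $s$ has leading term $z^aw$, then (3) gives
$$\pi_a\sigma(s)=w\ne0.\tag{5}$$
Thus $\sigma$ is injective. Both spaces have dimension $r$, so $\sigma$ is bijective.

Choose a basis $w_1,\dots,w_r$ of $W$ with $w_i\in W_{\phi_i}$, and put $p_i=\sigma^{-1}(w_i)$. By (5), the leading term of $p_i$ is $z^{\phi_i}w_i$. Therefore
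$$v_i:=z^{-\phi_i}p_i$$
is holomorphic on $U$, and $v_i(0)=w_i$. The $v_i$ are also independent at every point of $U^*$, because $p=(p_1,\dots,p_r)$ differs from $P$ by a constant invertible matrix. So $v=pz^{-\Phi}$ is a frame on $U$.

Replace $K$ by its conjugate for which $Dp=-pK$. The Leibniz rule now gives equation (1). Since $\nabla$ is logarithmic, the matrix in that equation is holomorphic. Its off-diagonal entries are $-K_{ij}z^{\phi_i-\phi_j}$, so $K_{ij}=0$ when $\phi_i<\phi_j$. Hence $v$ is normal. ∎

### Part (2)

In any normal frame the connection matrix is block upper triangular, so $E^{\ge m}$ is $\nabla$-invariant. The value of this matrix at $0$ is block diagonal. The block belonging to the weight $m$ is $-K^{(m)}-m$, where $K^{(m)}$ is a diagonal block of $K$ and is therefore normalised. Hence the fibre of $E^{\ge m}$ at $0$ is $\bigoplus_{l\ge m}W_l$. The same holds for $E'$, whatever coordinate was used.

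We must show that the induced morphism
$$f:E'^{\,\ge m}\to E/E^{\ge m}$$
is zero. Let $R'$ and $R$ be the residues of its source and target. Suppose that $f\ne0$, and let $z^af_a$, with $a\ge0$, be its leading term in some local frames. The coefficient of $z^a$ in $Df=fD'$ gives
$$(R+a)f_a=f_aR'.$$
So $R+a$ and $R'$ have a common eigenvalue. But the eigenvalues of $R+a$ have weight $<m$, and those of $R'$ have weight $\ge m$. This is a contradiction. ∎

### Part (3)

The map $\tau(0)$ intertwines the residues, so it maps each $W'_l$ into $W_l$. Consequently, for every $m$:

- if $\tau$ is injective, then $E'/E'^{\,\ge m}\to E/E^{\ge m}$ is injective at $0$;
- if $\tau$ is surjective, then $E'^{\,\ge m}\to E^{\ge m}$ is surjective at $0$.

Each property persists near $0$, and then holds on all of $U^*$ by parallel transport. The first gives $\phi(\tau e')\le\phi'(e')$. The second gives a preimage $e'$ of $e$ with $\phi'(e')\ge\phi(e)$. Part (2) makes both inequalities equalities. ∎

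## 3. The Riemann–Hilbert theorems

We use the Birkhoff–Grothendieck theorem [OSS]: every holomorphic bundle $E$ on $\mathbb P^1$ is isomorphic to $\mathcal O(c_1)\oplus\dots\oplus\mathcal O(c_r)$ for unique integers $c_1\ge\dots\ge c_r$.

### 3.1. Trivialising a bundle by rescaling a frame

The next lemma is the form of Bolibruch's permutation lemma [AB, Lemma 4.1.3] that the applications need. In [GS, Proposition 4.1.2], a polynomial gauge transformation is built by solving successive linear systems. Corel and Compoint [CC] use the affine building. Gabber's route to the Riemann–Hilbert problem, presented in [EV], uses repeated elementary transformations.

We only count pivots. This bookkeeping is borrowed from Gröbner bases and the Popov form of polynomial matrices.

Let $v$ be a holomorphic frame of $E$ near a point $p$, and let $z$ be a coordinate centred at $p$. For $d\in\mathbb Z^r$, let $E(d)$ be the bundle that equals $E$ away from $p$ and has the frame $(z^{-d_i}v_i)_i$ near $p$. It does not depend on $z$, and its degree is $\deg E+\sum d_i$.

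**Lemma B.** The bundle $E(d)$ is trivial for some permutation $d$ of $(-c_1,\dots,-c_r)$.

*Proof.* Take $p=\infty$ and $z=1/x$. Let $H_N=H^0(\mathbb P^1,E\otimes\mathcal O(N\infty))$. Expand a nonzero element of $\bigcup_NH_N$ at $\infty$ in the monomials $x^av_i$. Its *leading monomial* is the one that occurs with $(a,i)$ lexicographically largest.

Let $I_N$ be the set of $i$ such that $x^Nv_i$ is the leading monomial of some element. Taking the coefficient of $x^N$ embeds $H_N/H_{N-1}$ in $\mathbb C^r$, and $I_N$ is the set of pivot positions of this subspace. Hence
$$|I_N|=\dim H_N-\dim H_{N-1}=\#\{i:-c_i\le N\}.$$
Multiplication by $x$ shows that $I_N\subseteq I_{N+1}$. So the integers $d_i=\min\{N:i\in I_N\}$ exist and form a permutation of the $-c_i$. In particular $\deg E(d)=0$.

A global section of $E(d)$ vanishing at $\infty$ involves only monomials $x^av_i$ with $a<d_i$. None of these can be leading, so the section is zero. Thus $E(d)$ has no summand $\mathcal O(c)$ with $c>0$. Having degree $0$, it is trivial. ∎

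### 3.2. Weights and degrees

Let $X=\{x_1,\dots,x_n\}\subset\mathbb P^1$ with $n\ge2$, and let $z_j$ be a coordinate centred at $x_j$. Consider connections $(E,\nabla)$ on $\mathbb P^1$ that are logarithmic at $X$, with residues $\rho_j$. Put $\mu(E)=\deg E/\operatorname{rank}E$. Such a connection is *semistable* if $\mu(F)\le\mu(E)$ for every nonzero $\nabla$-invariant subbundle $F$. It is a *Fuchsian system* if $E$ is trivial.

For a nonzero meromorphic section $s$ of $\det E$, the form $\nabla s/s$ has residue $\operatorname{ord}_x s$ at $x\notin X$, and residue $\operatorname{ord}_{x_j}s+\operatorname{tr}\rho_j$ at $x_j$. The residue theorem gives the Fuchs relation
$$\deg E=-\sum_j\operatorname{tr}\rho_j.\tag{6}$$

Now start with a flat bundle on $\mathbb P^1\setminus X$. Near each $x_j$, choose a flat basis $Y_j$ with upper triangular monodromy $e^{2\pi iK_j}$, where $K_j$ is normalised. The matrix $K_j$ is a polynomial in the monodromy, so it is also upper triangular. Choose diagonal integer matrices $\Phi_j$ with non-increasing entries. Extend the bundle by declaring
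$$Y_j\,z_j^{-K_j}z_j^{-\Phi_j}\tag{7}$$
to be a frame at $x_j$. This frame satisfies equation (1), with a holomorphic matrix. So the extension is logarithmic, with weights $\Phi_j$.

Gantz and Steer state semistability in terms of the weighted flat bundle, whose degree they define as $\sum_j\operatorname{tr}(\Phi_j+K_j)$. This agrees with our definition. Indeed, flat subbundles extend to invariant subbundles, these carry the induced weights by Theorem A(3), and the degrees agree by (6).

### 3.3. The global theorems

**Theorem C** ([GS, Theorems 3.2.1 and 4.3.1, Proposition 4.3.2]). Put $g=(r-1)(n-2)$.

**(a)** If $(E,\nabla)$ is semistable, then $c_i-c_{i+1}\le n-2$ for all $i$.

**(b)** Suppose in addition that the weights at some $x_k$ are distinct and satisfy $\phi_i-\phi_{i+1}\ge g$. Then changing only the weights $\Phi_k$ produces a Fuchsian system.

**(c)** Let $\chi:\pi_1(\mathbb P^1\setminus X)\to GL_r(\mathbb C)$, with $r\ge2$. Suppose that an eigenvector $h$ of the local monodromy at $x_k$ is a cyclic vector for $\chi$. Then, for any integers $N_1,\dots,N_n$, there is a Fuchsian system with monodromy $\chi$ such that:

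- all weights at $x_j$ are at least $N_j$, for $j\ne k$;
- $\phi(h)$ is the largest weight at $x_k$, and it is at least $N_k$.

In particular, there are infinitely many Fuchsian systems with monodromy $\chi$.

The condition $r\ge2$ is implicit in [GS]. In rank one, (6) rules out arbitrary lower bounds on all the weights. The deductions below follow the strategy of [GS], and (a) is their argument in invariant form.

*Proof of (a).* Let $F=\mathcal O(c_1)\oplus\dots\oplus\mathcal O(c_i)$. The connection induces an $\mathcal O$-linear map
$$F\to(E/F)\otimes\Omega^1(\log X)\cong(E/F)\otimes\mathcal O(n-2).$$
If $c_i-c_{i+1}>n-2$, this map vanishes for degree reasons. Then $F$ is invariant and $\mu(F)>\mu(E)$, contradicting semistability. ∎

*Proof of (b).* Apply Lemma B to a normal frame at $x_k$. In the rescaled frame of the trivial bundle $E(d)$, the connection has the form (1) with $\Phi_k$ replaced by $\Phi_k+\operatorname{diag}(d_i)$. By (a),
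$$|d_i-d_{i+1}|\le c_1-c_r\le g,$$
so the new weights $\phi_i+d_i$ are non-increasing. The matrix $K_k$ is upper triangular, because the old weights were distinct. Hence the new connection matrix is holomorphic, and the connection on $E(d)$ is logarithmic. ∎

*Proof of (c).* Use (7), with $h$ as the first member of $Y_k$. Put $b=g+1$. For an integer $t\ge0$, take
$$\Phi_j=N_jI\quad(j\ne k),\qquad \Phi_k=\operatorname{diag}\bigl(t,-b,-2b,\dots,-(r-1)b\bigr).$$
Call the resulting connection $E_t$. Exactly one of its residue eigenvalues depends on $t$, namely the one of weight $t$ at $x_k$. By (6),
$$\mu(E_t)=\mu(E_0)+t/r.$$

Let $F$ be a nonzero proper invariant subbundle of $E_t$, and suppose that $F$ has the weight $t$ at $x_k$. Theorem A gives $0\ne F^{\ge t}\subseteq E_t^{\ge t}$. Away from $x_k$, the latter is the line spanned by $h$. So $F$ contains $h$ and all its monodromy translates. This is impossible, since $h$ is cyclic.

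The residue eigenvalues of $F$ are therefore among those that do not depend on $t$. By (6), $\mu(F)$ is bounded independently of $F$ and $t$. Hence $E_t$ is semistable for large $t$.

Now apply (b). The weights at the other points are unchanged. By (a), $c_1\le\mu(E_t)+g$. So the largest new weight at $x_k$, which is that of $h$, satisfies
$$\phi(h)=t+d_1\ \ge\ t-c_1\ \ge\ t\,(1-1/r)-\mu(E_0)-g.$$
This tends to infinity with $t$. ∎

For an irreducible representation every nonzero vector is cyclic. So (c) contains the theorem of Bolibruch and Kostov (see [AB]) that every irreducible representation of rank at least two is the monodromy of a Fuchsian system.
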